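\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\free}[1]{\langle #1\rangle}
\newcommand{\series}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Hartley's Conjecture for Laurent Polynomial Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $KG$ be the group algebra of a torsion group $G$ over a field
$K$. Hartley's conjecture, now a theorem, says that a group identity
on the units of $KG$ forces a polynomial identity on $KG$. Broche,
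Gon\c{c}alves and del R\'{\i}o extended this to Laurent polynomial
identities, under a hypothesis that excludes every polynomial identity
of $2\times 2$ matrices. We settle the general case, and also prove a
quantitative version:

\begin{enumerate}
\item Over \emph{every} field, finite or infinite, the units of $KG$
  satisfy a Laurent polynomial identity if and only if $KG$ satisfies
  a polynomial identity. The proof isolates one monomial in the Magnus
  expansion of the given identity. Over finite fields it combines this
  with Passman's theorem on generalized identities \cite{Pas77}.

\item If $K$ has characteristic zero and the Laurent polynomial has
  $t$ terms, then $KG$ satisfies the standard identity of degree
  $4\lfloor\log_2 t\rfloor+2$, however long the $t$ group words are.
  This degree is optimal up to a factor $O(\log\log t)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

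A recurring question about group algebras is how much of the ring
structure is controlled by the group of units. Throughout the paper
$K$ is a field, algebras are associative $K$-algebras with $1\ne 0$,
and $\U(R)$ is the group of units of the algebra $R$. A
\emph{polynomial identity} of $R$ is a nonzero noncommutative
polynomial over $K$ that vanishes on $R$. The basic example is the
standard polynomial
\[
\mathrm{St}_m=\sum_{\sigma\in S_m}\mathrm{sgn}(\sigma)\,
y_{\sigma(1)}y_{\sigma(2)}\cdots y_{\sigma(m)}.
\]
By the Amitsur--Levitzki theorem \cite{AL}, $\mathrm{St}_{2n}$
vanishes on square matrices of size at most $n$ over a commutative
ring.

On units we may also take inverses, which leads to a wider class of
identities.

\begin{definition}
Let $F_k$ be the free group on $x_1,\ldots,x_k$. A \emph{Laurent
  polynomial} is an element $f=\sum_w c_w w$ of the group algebra
$KF_k$. Its \emph{terms} are the words $w$ with $c_w\neq 0$. We call
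$f$ a \emph{Laurent polynomial identity} (LPI) of $\U(R)$ if $f\ne 0$
and $f(u_1,\ldots,u_k)=0$ in $R$ for all $u_1,\ldots,u_k\in\U(R)$.
\end{definition}

Every polynomial identity of $R$ is an LPI of $\U(R)$, and a group
identity $w=1$ is the two-term LPI $w-1$. There are other examples. If
$w=x_1x_2x_1^{-1}x_2^{-1}$, then $w+w^{-1}$ takes only scalar values
on $\GL_2(K)$, so $(w+w^{-1})x_3-x_3(w+w^{-1})$ is an LPI of
$\GL_2(K)$.

The following statement was conjectured by Hartley. After work of
Gon\c{c}alves and Mandel \cite{GM91} and of Giambruno, Jespers and
Valenti \cite{GJV94}, it was proved for infinite fields by Giambruno,
Sehgal and Valenti \cite{GSV97}, and for all fields by Liu
\cite{Liu99}.

\begin{theorem}[Hartley's conjecture]\label{hartley}
If $G$ is a torsion group and $\U(KG)$ satisfies a group identity,
then $KG$ satisfies a polynomial identity.
\end{theorem}

The converse is false: $\U(\mathbb{C}G)$ has nonabelian free subgroups
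for every nonabelian finite group $G$. For Laurent polynomial
identities the converse is automatic, and the question is whether
Theorem~\ref{hartley} still holds. Broche, Gon\c{c}alves and del
R\'{\i}o \cite{BGR18} proved that it does, provided that the given LPI
is \emph{not} satisfied by the units of
\[
K\free{\alpha,\beta}/(\alpha^2,\beta^2).
\]
They deduced the result for identities with at most three terms.
Ramezan-Nassab, Bien and Akbari-Sehat \cite{RBA21} later studied
algebraic algebras with involution over infinite fields, and groups
that are not torsion. As far as we know, the extra hypothesis of
\cite{BGR18} has not been removed.

That hypothesis is a serious restriction. The map $\alpha\mapsto
e_{12}$, $\beta\mapsto Te_{21}$ embeds the algebra above in
$\M_2(K[T])$. Hence the hypothesis fails for every $\mathrm{St}_m$
with $m\ge 4$, and also for the four-term identity displayed earlier.
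Evaluating such an identity at units built from two square-zero
elements gives no information at all.

\section{Main Results}

Our main theorem places no condition on the identity or on the
field. For a prime $p$, a group is \emph{$p$-abelian} if its
commutator subgroup is a finite $p$-group. A \emph{$0$-abelian} group
is an abelian group.

\begin{theorem}\label{main}
Let $K$ be a field of characteristic $p\ge 0$ and let $G$ be a torsion
group. The following are equivalent.
\begin{enumerate}
\item[(i)] $\U(KG)$ satisfies a Laurent polynomial identity.
\item[(ii)] $KG$ satisfies a polynomial identity.
\item[(iii)] $G$ has a $p$-abelian subgroup of finite index.
\end{enumerate}
\end{theorem}

The equivalence of (ii) and (iii) is the classical theorem of Isaacs
and Passman \cite{IP64,Pas77}, and (ii) trivially implies (i). What we
prove is that (i) implies (ii). The proof does not use
Theorem~\ref{hartley}. One step in it, Theorem~\ref{dichotomy}, is a
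structure theorem that holds for arbitrary groups.

Our second result bounds the degree of the polynomial identity by the
number of terms of the LPI alone.

\begin{theorem}\label{sparse}
Let $K$ be an infinite field of characteristic $p\ge 0$, and let $G$
be a torsion group, with no element of order $p$ if $p>0$. If $\U(KG)$
satisfies an LPI with $t$ terms, then $KG$ satisfies the standard
identity of degree $4\lfloor\log_2 t\rfloor+2$.
\end{theorem}

\begin{corollary}\label{index}
If $K$ has characteristic zero, $G$ is a torsion group and $\U(KG)$
satisfies an LPI with $t$ terms, then $G$ has an abelian subgroup
whose index is bounded by a function of $t$.
\end{corollary}

\subsection*{Outline of the proofs}

We sketch the two arguments before giving the details.

\subsection*{From a Laurent identity to a polynomial identity}

Expand the identity $f$ as a power series around $x_1=\cdots=x_k=1$,
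and choose a monomial of the lowest degree $d$. We give each of its
$d$ positions a separate variable $y_j$, and replace $x_i$ by the
\emph{product} of the factors $1+y_j$ over the positions where $x_i$
occurs. The monomial $y_1y_2\cdots y_d$ survives this substitution.
Since we use products, the result is a unit as soon as each single
factor is a unit.

Over an infinite field we take $y_j=\lambda_jg_j$ with $g_j\in G$. The
coefficient of $\lambda_1\cdots\lambda_d$ is then a multilinear
identity of $KG$.

Over a finite field there are too few scalars for this. We let $y_j$
range instead over an additive group $a_jRb_j$ of nilpotent elements
of $R=KG$, and linearize by inclusion--exclusion. If the product of
these $d$ groups is nonzero, we obtain a nondegenerate generalized
identity, and Passman's theorem describes $G$. If no such choice
exists, then $KG$ has no nonzero nilpotent elements modulo a nilpotent
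ideal, and this describes $G$ too. In both cases the problem reduces
to bounding the degrees of representations of finite groups.

\subsection*{Identities with few terms}

We degenerate an invertible $2m\times 2m$ matrix so that it and its
inverse behave like two independent $m\times m$ matrices. This turns
an LPI of $\GL_{2m}(K)$ into a polynomial identity of $\M_m(K)$
without increasing the number of terms. Such an identity has at least
$2^m$ monomials \cite{AMR16}.

\section{Preliminaries}\label{prelim}

A ring is \emph{reduced} if it has no nonzero nilpotent element, and
\emph{semiprime} if it has no nonzero nilpotent ideal. In a semiprime
ring the prime ideals intersect in zero. For a group $G$ we write $G'$
for the commutator subgroup, $\omega(G)$ for the augmentation ideal of
$KG$, and $\Delta(G)$ for the subgroup of elements that have finitely
many conjugates.

\begin{definition}
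A \emph{multilinear generalized polynomial} over an algebra $R$ is an
expression $g=\sum_{\sigma\in S_e}g^\sigma$, where $g^\sigma$ is a
finite sum of terms
\[
r_0\,\zeta_{\sigma(1)}\,r_1\,\zeta_{\sigma(2)}\cdots
\zeta_{\sigma(e)}\,r_e,\qquad r_0,\ldots,r_e\in R.
\]
It is a \emph{nondegenerate generalized identity} of $R$ if $g$
vanishes for all values of $\zeta_1,\ldots,\zeta_e$ in $R$, while some
$g^\sigma$ does not.
\end{definition}

We use the following facts from Passman's book \cite{Pas77}. They are,
in order, Lemma 3.1.6, Theorems 4.2.12 and 4.2.13, Corollaries 5.3.8
and 5.3.10 (see also \cite{IP64}), and Theorem 5.3.15.

\begin{theorem}\label{passman}
Let $G$ be a group and let $K$ have characteristic $p\ge 0$.
\begin{enumerate}
\item[(a)] $\omega(G)$ is nilpotent if and only if $G=1$, or $p>0$ and
  $G$ is a finite $p$-group.
\item[(b)] $KG$ is semiprime if $p=0$, or if $G$ has no element of
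  order $p$.
\item[(c)] $KG$ satisfies a polynomial identity if and only if $G$ has
  a $p$-abelian subgroup of finite index. For $p=0$ the index can be
  bounded in terms of the degree of the identity.
\item[(d)] If $KG$ has a nondegenerate generalized identity, then
  $[G:\Delta(G)]$ and $|\Delta(G)'|$ are finite.
\end{enumerate}
\end{theorem}

The \emph{Magnus expansion} of $f\in KF_k$ is the noncommutative power
series
\[
M(f)=f(1+z_1,\ldots,1+z_k)\in K\series{z_1,\ldots,z_k}.
\]
The next fact is classical. We include a proof that covers all fields.

\begin{proposition}\label{magnus}
If $f\ne 0$ then $M(f)\ne 0$.
\end{proposition}

\begin{proof}
Suppose first that $K$ has characteristic $p>0$. Free groups are
residually finite $p$-groups, so the terms of $f$ remain distinct in
some finite $p$-group quotient $P$ of $F_k$. Thus $f$ has nonzero
image in $KP$. As $\omega(P)$ is nilpotent, this image is obtained
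from $M(f)$ by substituting the image of $x_i-1$ for $z_i$. Hence
$M(f)\ne0$.

The expansions of the words of $F_k$ have integer coefficients, and we
have just seen that they are linearly independent modulo $2$. So they
are linearly independent over $\mathbb{Q}$, and therefore over every
field of characteristic zero.
\end{proof}

Let $f$ be an LPI of $\U(R)$. The constant term of $M(f)$ is
$f(1,\ldots,1)=0$. The \emph{depth} of $f$ is the least degree $d\ge1$
of a monomial occurring in $M(f)$. Fix such a monomial
$z_{i_1}z_{i_2}\cdots z_{i_d}$, and let $c\ne0$ be its coefficient.
For new noncommuting variables $y_1,\ldots,y_d$ define
\begin{equation}\label{subst}
u_i(y)=\prod_{j\,:\,i_j=i}(1+y_j),\qquad
\Phi=f\bigl(u_1(y),\ldots,u_k(y)\bigr)\in K\series{y_1,\ldots,y_d}.
\end{equation}
The factors are taken in increasing order of $j$, and an empty product
is $1$.

\begin{claim}\label{lowest}
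The series $\Phi$ has no monomial of degree less than $d$, and the
coefficient of $y_1y_2\cdots y_d$ in $\Phi$ is $c$.
\end{claim}

\begin{proof}
We obtain $\Phi$ from $M(f)$ by substituting $u_i(y)-1$ for $z_i$.
This polynomial has no constant term, and its linear part is
$\ell_i=\sum_{j:i_j=i}y_j$. So $\Phi$ begins with
$M_d(\ell_1,\ldots,\ell_k)$, where $M_d$ is the degree-$d$ part of
$M(f)$. The variable $y_j$ occurs only in $\ell_{i_j}$. Hence only
$z_{i_1}\cdots z_{i_d}$ contributes to $y_1\cdots y_d$.
\end{proof}

\begin{claim}\label{staircase}
Let $L$ be an extension field of $K$. If $f\in KF_k$ is an LPI of
$\GL_n(L)$ of depth $d$, then $n\le d$.
\end{claim}

\begin{proof}
If $n>d$, substitute the matrix unit $e_{j,j+1}$ for $y_j$, $1\le j\le
d$. Each $u_i(y)$ becomes an invertible matrix. Among the monomials of
degree at least $d$, only $y_1\cdots y_d$ has a nonzero value. By
Claim~\ref{lowest}, $f$ takes the value $c\,e_{1,d+1}\ne 0$.
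\end{proof}

\section{Polynomial identities from Laurent identities}\label{sec-main}

In this section we prove Theorem~\ref{main}. The letters $f$, $d$,
$c$, $u_i$ and $\Phi$ keep their meaning from Section~\ref{prelim}.

\subsection{Infinite fields}

Substituting $1+\lambda r$ and comparing powers of $\lambda$ is a
familiar device in this subject (see for instance \cite{GM91,GSV97}).
With the products in \eqref{subst} it applies as soon as the algebra
is \emph{spanned} by algebraic elements. This matters because we do
not know in advance that sums of group elements are algebraic.

\begin{proposition}\label{infinite}
Let $K$ be infinite, and let $R$ be spanned over $K$ by algebraic
elements. If $\U(R)$ satisfies an LPI of depth $d$, then $R$ satisfies
a multilinear polynomial identity of degree $d$.
\end{proposition}

\begin{proof}
Let $g(y_1,\ldots,y_d)$ be the part of $\Phi$ that has degree exactly
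one in every variable. By Claim~\ref{lowest}, $g\neq0$. Since $g$ is
multilinear, it is enough to show that $g(r_1,\ldots,r_d)=0$ for
algebraic elements $r_1,\ldots,r_d$.

Let $\lambda_1,\ldots,\lambda_d$ be central indeterminates. Let
$\mu_j\in K[T]$ be the monic minimal polynomial of $r_j$, of degree
$n_j$. Then $\mu_j(T)=(T-r_j)\nu_j(T)$ for some $\nu_j\in K[r_j][T]$
of degree $n_j-1$. Put $T=-1/\lambda_j$ and multiply by
$(-\lambda_j)^{n_j}$. This gives
\[
q_j(\lambda_j)=(1+\lambda_jr_j)\,P_j(\lambda_j),
\]
where $q_j\in K[\lambda_j]$, $q_j(0)=1$ and $P_j\in
K[r_j][\lambda_j]$. Let $q=q_1(\lambda_1)\cdots q_d(\lambda_d)$. Every
$1+\lambda_jr_j$ is a unit of the ring
$R[\lambda_1,\ldots,\lambda_d,q^{-1}]$, which is a subring of
$R[[\lambda_1,\ldots,\lambda_d]]$. Therefore
\[
\Phi(\lambda_1r_1,\ldots,\lambda_dr_d)=q^{-m}\,\Psi
\]
for some $m\ge0$ and some $\Psi\in R[\lambda_1,\ldots,\lambda_d]$.

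At any point of $K^d$ where $q\neq 0$, this element specializes to a
value of $f$ on units of $R$, which is zero. So the polynomial $q\Psi$
vanishes on $K^d$. As $K$ is infinite, $q\Psi=0$, and hence
$\Phi(\lambda_1r_1,\ldots,\lambda_dr_d)=0$. The coefficient of
$\lambda_1\cdots\lambda_d$ in this series is $g(r_1,\ldots,r_d)$.
\end{proof}

Elements of finite order are algebraic. So Proposition~\ref{infinite}
proves Theorem~\ref{main} when $K$ is infinite.

\subsection{Generalized identities from nilpotent elements}

The results of this subsection hold over every field. For $a,b\in R$
the set $aRb=\{arb : r\in R\}$ is an additive subgroup of $R$.

\begin{definition}
A \emph{nil chain of length $d$} in $R$ is a sequence of additive
groups $V_j=a_jRb_j$, $1\le j\le d$, with the following properties:
\begin{itemize}
\item there is an $n$ such that $s^n=0$ for all $s\in
  V_1\cup\cdots\cup V_d$;
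\item $s_1s_2\cdots s_d\ne0$ for some $s_1\in V_1,\ldots,s_d\in V_d$.
\end{itemize}
\end{definition}

A sum of elements from different $V_j$ need not be nilpotent. The next
lemma is the main step of the proof. Its special case in which all the
$V_j$ lie in one nilpotent ideal is essentially the argument used for
group identities in \cite{GSV97,Liu99}.

\begin{lemma}\label{chain}
Suppose $\U(R)$ satisfies an LPI of depth $d$, and $R$ has a nil chain
of length $d$. Then $R$ has a nondegenerate generalized identity.
\end{lemma}

\begin{proof}
Let $V_1,\ldots,V_d$ be the chain. We may take $n>d$. By
\eqref{subst}, $\Phi$ is a finite linear combination of products of
factors $(1+y_j)^{\pm1}$. Replace each $(1+y_j)^{-1}$ by
$\sum_{l=0}^{n-1}(-y_j)^l$. The result is a polynomial $h_0\in
K\free{y_1,\ldots,y_d}$ that agrees with $\Phi$ in all degrees up to
$d$. For $s_j\in V_j$ the truncated sum is the inverse of $1+s_j$.
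Hence
\[
h_0(s_1,\ldots,s_d)=f\bigl(u_1(s),\ldots,u_k(s)\bigr)=0.
\]

Call a monomial $y_{j_1}\cdots y_{j_m}$ \emph{live} if $v_1\cdots
v_m\ne0$ for some $v_1\in V_{j_1},\ldots,v_m\in V_{j_m}$. Here the
$v_l$ are chosen independently, even when an index is repeated. Let
$h$ be obtained from $h_0$ by deleting the monomials that are not
live. These monomials vanish on $V_1\times\cdots\times V_d$, so $h$
vanishes there too. The monomial $y_1\cdots y_d$ is live, and by
Claim~\ref{lowest} it occurs in $h$. Thus $h$ has degree $e\ge d$. Fix
a monomial $y_{j_1}\cdots y_{j_e}$ of degree $e$ that occurs in $h$.

For $\zeta_1,\ldots,\zeta_e\in R$ and $I\subseteq[e]=\{1,\ldots,e\}$
put
\[
v_l=a_{j_l}\zeta_l\,b_{j_l},\qquad
s_j^I=\sum_{l\in I,\ j_l=j}v_l\ \in V_j.
\]
Expanding $h(s_1^I,\ldots,s_d^I)$ gives a sum over sequences
$(l_1,\ldots,l_m)$ in $I$ with $m\le e$. Such a sequence contributes
$v_{l_1}\cdots v_{l_m}$ times the coefficient of $y_{j_{l_1}}\cdots
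y_{j_{l_m}}$ in $h$. In the alternating sum over $I$, only sequences
that contain every element of $[e]$ remain. Since $m\le e$, these are
the permutations of $[e]$. Therefore
\[
0=\sum_{I\subseteq[e]}(-1)^{e-|I|}\,h(s_1^I,\ldots,s_d^I)
 =\sum_{\sigma\in S_e}c_\sigma\,v_{\sigma(1)}\cdots v_{\sigma(e)},
\]
where $c_\sigma$ is the coefficient of $y_{j_{\sigma(1)}}\cdots
y_{j_{\sigma(e)}}$ in $h$.

The right side is a multilinear generalized polynomial in
$\zeta_1,\ldots,\zeta_e$ that vanishes on $R$. Its part for the
identity permutation is
\[
c_{\mathrm{id}}\,(a_{j_1}\zeta_1b_{j_1})\cdots(a_{j_e}\zeta_eb_{j_e}).
\]
This does not vanish on $R$, because $c_{\mathrm{id}}\ne0$ and
$y_{j_1}\cdots y_{j_e}$ is live.
\end{proof}

We next describe the algebras that have no long nil chain.

\begin{lemma}\label{nochain}
Suppose $R$ is spanned by its units and has no nil chain of length
$d$. Then $R$ has an ideal $N$ such that $N^d=0$ and $R/N$ is reduced.
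\end{lemma}

\begin{proof}
Let $J$ be a nilpotent ideal. If $a_1\cdots a_d\ne0$ for some
$a_1,\ldots,a_d\in J$, then $a_1R,\ldots,a_dR$ is a nil chain. Hence
$J^d=0$. Let $N$ be the sum of all nilpotent ideals. Any $d$ elements
of $N$ lie in a single nilpotent ideal, so $N^d=0$. An ideal that is
nilpotent modulo $N$ is then nilpotent, so $R/N$ is semiprime.

Suppose $R/N$ is not reduced. Then there is an $a\notin N$ with
$a^2\in N$. Choose a prime ideal $\mathfrak{p}\supseteq N$ with
$a\notin\mathfrak{p}$. We have $aRa\not\subseteq\mathfrak{p}$. Since
the units span $R$, some unit $u$ satisfies $aua\notin\mathfrak{p}$.
Put
\[
a_j=u^jau^{-j},\qquad V_j=a_jRa_j,\qquad 1\le j\le d.
\]
For $s\in V_j$ we have $s^2\in N$, because $a_j^2\in N$. Hence
$s^{2d}=0$. On the other hand, $a_1$, $a_d$ and all the products
\[
a_ja_{j+1}=u^j(aua)u^{-j-1}
\]
lie outside $\mathfrak{p}$. Applying primeness $d$ times, we find
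$r_1,\ldots,r_d\in R$ with
\[
a_1\,r_1\,(a_1a_2)\,r_2\,(a_2a_3)\cdots(a_{d-1}a_d)\,r_d\,a_d
\notin\mathfrak{p}.
\]
This element is $(a_1r_1a_1)(a_2r_2a_2)\cdots(a_dr_da_d)$. So
$V_1,\ldots,V_d$ is a nil chain, contrary to assumption.
\end{proof}

The two lemmas give the following theorem, in which $G$ need not be a
torsion group.

\begin{theorem}\label{dichotomy}
Let $K$ be a field of characteristic $p\ge0$, and let $G$ be a group
such that $\U(KG)$ satisfies an LPI. Then at least one of the
following holds.
\begin{enumerate}
\item[(A)] $[G:\Delta(G)]$ and $|\Delta(G)'|$ are finite.
\item[(B)] $G$ has a finite normal $p$-subgroup $P$, with $P=1$ if
  $p=0$, such that $K[G/P]$ is reduced and every finite subgroup of
  $G/P$ is normal.
\end{enumerate}
If $G$ is a torsion group, then (A) holds.
\end{theorem}

\begin{proof}
Let $d$ be the depth of the LPI. If $KG$ has a nil chain of length
$d$, then (A) follows from Lemma~\ref{chain} and
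Theorem~\ref{passman}(d). Otherwise Lemma~\ref{nochain} gives a
nilpotent ideal $N$ with $KG/N$ reduced, and we prove (B).

Let $P=\{g\in G: g-1\in N\}$. This is the kernel of the map
$G\to\U(KG/N)$, so it is a normal subgroup. Since $\omega(P)\subseteq
N$, Theorem~\ref{passman}(a) shows that $P$ is a finite $p$-group, and
that $P=1$ if $p=0$.

If $p>0$, then $G/P$ has no element of order $p$. Indeed, a preimage
$g$ of such an element would have $p$-power order. Then $g-1$ would be
nilpotent and would lie in $N$, so that $g\in P$. By
Theorem~\ref{passman}(b), $K[G/P]$ is semiprime in every
characteristic. Hence $N$ is contained in the kernel $\omega(P)KG$ of
$KG\to K[G/P]$. The reverse inclusion holds by the definition of $P$.
Thus $K[G/P]\cong KG/N$ is reduced.

Let $g\in G/P$ have finite order, let $\hat g$ be the sum of the
elements of $\free{g}$, and let $x\in G/P$. Since $\hat g(1-g)=0$, the
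element $(1-g)x\hat g$ has square zero, so it is zero. Comparing
supports in $x\hat g=gx\hat g$ gives $x^{-1}gx\in\free{g}$. So every
finite cyclic subgroup of $G/P$ is normal, and (B) follows.

Finally, suppose $G$ is a torsion group satisfying (B). Then all
subgroups of $G/P$ are normal. By the Dedekind--Baer theorem
\cite[5.3.7]{Rob96}, the commutator subgroup of such a group has order
at most two. Hence $G'$ is finite. Each conjugacy class lies in a
coset of $G'$, so $G=\Delta(G)$ and (A) holds.
\end{proof}

\subsection{Finite fields}

We can now finish the proof of Theorem~\ref{main}. Let $K$ be a finite
field of characteristic $p$, let $G$ be a torsion group, and let $f$
be an LPI of $\U(KG)$ of depth $d$. Write $\Delta=\Delta(G)$. By
Theorem~\ref{dichotomy}, $[G:\Delta]$ and $|\Delta'|$ are finite.

Let $C$ be the centralizer of $\Delta'$ in $\Delta$. As $\Delta/C$
embeds in the automorphism group of $\Delta'$, the subgroup $C$ has
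finite index in $G$. Also $C'\subseteq\Delta'$ is finite and central
in $C$. So $C$ is a nilpotent torsion group. It is therefore locally
finite, and
\[
C=C_p\times Q,
\]
where $C_p$ is a $p$-group and $Q$ has no element of order $p$.

\begin{claim}\label{qpart}
The algebra $KQ$ satisfies $\mathrm{St}_{2d}$.
\end{claim}

\begin{proof}
Any finite subset of $KQ$ lies in $KH$ for a finite subgroup $H$ of
$Q$. By the theorems of Maschke and Wedderburn, $KH$ is a direct
product of algebras $\M_{n_l}(L_l)$, where the $L_l$ are finite
extension fields of $K$. Since $\U(KH)\subseteq\U(KG)$, each
$\GL_{n_l}(L_l)$ satisfies $f$. By Claim~\ref{staircase} we have
$n_l\le d$ for all $l$. The claim follows from the Amitsur--Levitzki
theorem.
\end{proof}

By Claim~\ref{qpart} and Theorem~\ref{passman}(c), $Q$ has a
$p$-abelian subgroup $A$ of finite index. As $Q$ has no element of
order $p$, the group $A$ is abelian. The subgroup $C_p\times A$ has
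finite index in $G$, and its commutator subgroup is the finite
$p$-group $C_p'$. By Theorem~\ref{passman}(c) again, $KG$ satisfies a
polynomial identity. This proves Theorem~\ref{main}. \qed

\begin{remark}
Theorem~\ref{main} fails for groups that are not torsion. Let $G$ be
the integral Heisenberg group. Since $G$ is orderable, $\U(KG)\cong
K^\times\times G$, which is nilpotent. But $G$ is torsion-free and has
no abelian subgroup of finite index, so $KG$ satisfies no polynomial
identity.
\end{remark}

\section{Laurent identities with few terms}\label{sec-sparse}

Proposition~\ref{infinite} bounds the degree of the polynomial
identity by the depth of $f$. The depth can be arbitrarily large even
when $f$ has two terms: take $f=w-1$ with $w$ a long iterated
commutator. In this section we prove Theorem~\ref{sparse}, which does
not involve the depth. The field $K$ is infinite throughout.

\subsection{Sparse identities of matrices}

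The first lemma is due to Arvind, Mukhopadhyay and Raja \cite{AMR16}.
We give an inductive form of their proof. The triangular substitution
in it is one step of the position-guessing automaton of
\cite{AMR16,AJMR16}.

\begin{lemma}[\cite{AMR16}]\label{amr}
A homogeneous polynomial identity $h$ of $\M_m(K)$, $m\ge1$, has at
least $2^m$ monomials.
\end{lemma}

\begin{proof}
A single monomial does not vanish at the identity matrix, so $h$ has
at least two monomials. This settles the case $m=1$. Let $m\ge2$, and
let $w$ be the longest common prefix of the monomials of $h$. Then
$h=w\sum_i y_ih_i$, where the $h_i$ are homogeneous and at least two
of them are nonzero. Substitute
\[
y_i\mapsto\begin{pmatrix}\lambda&v_i\\0&B_i\end{pmatrix},
\]
where $\lambda\in K$, $v_i$ is a row vector and $B_i\in\M_{m-1}(K)$.
The upper right block of the value of $h$ is a polynomial in
$\lambda$, and the coefficient of $\lambda^{|w|}$ in it is $\sum_i
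v_i\,h_i(B_1,B_2,\ldots)$. This vanishes for all choices of the $v_i$
and $B_i$. So every nonzero $h_i$ is an identity of $\M_{m-1}(K)$, and
by induction it has at least $2^{m-1}$ monomials.
\end{proof}

We need the analogous statement for Laurent polynomials. A logarithmic
bound on the matrix size for sparse elements of free group algebras
was given by Arvind, Chatterjee, Datta and Mukhopadhyay
\cite{ACDM19}. The following version holds over every infinite field.

\begin{lemma}\label{laurent}
If $\GL_n(K)$ satisfies an LPI with $t$ terms, then
$n\le2\lfloor\log_2t\rfloor+1$.
\end{lemma}

\begin{proof}
Let $f=\sum_wc_ww\in KF_k$ be the identity and let $m=\lfloor
n/2\rfloor$. We may assume $m\ge1$, and we must show that $t\ge2^m$.
Restricting to block diagonal matrices shows that $\GL_{2m}(K)$
satisfies $f$.

Choose $2k$ distinct lines $L_1,L_1',\ldots,L_k,L_k'$ through the
origin in $K^2$. Let $E_i$ be the projection onto $L_i$ along $L_i'$,
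and let $E_i'=1-E_i$. For $A_i,B_i\in\GL_m(K)$ and $\tau\in K^\times$
put
\[
X_i=\tau\,E_i\otimes A_i+\tau^{-1}E_i'\otimes B_i^{-1}.
\]
This matrix is invertible, with
\[
X_i^{-1}=\tau\,E_i'\otimes B_i+\tau^{-1}E_i\otimes A_i^{-1}.
\]
For a reduced word $w$, let $\tilde w(y,y')$ be the monomial obtained
by writing $y_i$ for $x_i$ and $y_i'$ for $x_i^{-1}$. Let $D$ be the
largest length of a term of $f$. The matrix $f(X_1,\ldots,X_k)$ is a
Laurent polynomial in $\tau$ that vanishes on $K^\times$. Its
coefficient of $\tau^D$ gives
\begin{equation}\label{top}
\sum_{|w|=D}c_w\;\tilde w(E,E')\otimes\tilde w(A,B)=0.
\end{equation}

A product of rank-one matrices is zero only if the kernel of some
factor contains the image of the next. Among our projections this
happens only when $E_i$ and $E_i'$ are adjacent. So $\tilde
w(E,E')\ne0$ for every reduced word $w$. Choose a linear functional
$\varphi$ on $\M_2(K)$ that is nonzero on $\tilde w(E,E')$ for some
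term $w$ of length $D$. Then
\[
h=\sum_{|w|=D}c_w\,\varphi\bigl(\tilde w(E,E')\bigr)\,\tilde w(y,y')
\]
is a nonzero homogeneous polynomial with at most $t$ monomials. By
\eqref{top} it vanishes on invertible $m\times m$ matrices. These are
Zariski dense, so $h$ is an identity of $\M_m(K)$. Lemma~\ref{amr}
gives $t\ge2^m$.
\end{proof}

\subsection{The degree bound for group algebras}

We now prove Theorem~\ref{sparse}. Let $f$ be an LPI of $\U(KG)$ with
$t$ terms, and put $n=2\lfloor\log_2t\rfloor+1$. By
Theorem~\ref{main}, $G$ has a $p$-abelian subgroup of finite index.
The hypothesis on element orders makes this subgroup abelian. As $G$
is a torsion group, it is locally finite. So it suffices to show that
$KH$ satisfies $\mathrm{St}_{2n}$ for every finite subgroup $H$ of
$G$.

Let $\bar K$ be an algebraic closure of $K$. The units of $\bar KH$
form the Zariski open subset on which the determinant of left
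multiplication is nonzero, and inversion is a regular map on this set.
Its $K$-points are the units of $KH$, and they are dense because $K$
is infinite. Hence $\U(\bar KH)$ satisfies $f$. By Maschke's theorem,
$\bar KH$ is a direct product of matrix algebras $\M_{n_l}(\bar K)$.
Lemma~\ref{laurent}, applied over $\bar K$, gives $n_l\le n$ for all
$l$. By the Amitsur--Levitzki theorem, $\bar KH$ satisfies
$\mathrm{St}_{2n}$. This proves Theorem~\ref{sparse}, and
Corollary~\ref{index} follows from Theorem~\ref{passman}(c). \qed

\begin{remark}
Let $G$ be a finite group whose largest irreducible complex
representation has degree $n$. Then $\mathrm{St}_{2n}$ is an LPI of
$\U(\mathbb{C}G)$ with $t=(2n)!$ terms. The algebra $\mathbb{C}G$ has
no identity of degree less than $2n$, since $\M_n(\mathbb{C})$ has
none \cite{AL}. So any degree bound in Theorem~\ref{sparse} must be
$\Omega(\log t/\log\log t)$ for infinitely many $t$.
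\end{remark}

\section{Conclusion}\label{conclusion}

For a torsion group $G$ and any field $K$, the units of $KG$ satisfy a
Laurent polynomial identity exactly when $KG$ satisfies a polynomial
identity. We leave two questions open. The first is to classify all
groups $G$ for which $\U(KG)$ satisfies an LPI, where
Theorem~\ref{dichotomy} gives only a necessary condition. The second
is whether the degree in Theorem~\ref{sparse} can be lowered to
$O(\log t/\log\log t)$. By the proof of Lemma~\ref{laurent}, this
would follow if every polynomial identity of $m\times m$ matrices over
an infinite field had $m^{\Omega(m)}$ monomials.

\begin{thebibliography}{99}

\bibitem{AL} S.~A. Amitsur and J.~Levitzki. Minimal identities for
  algebras. \emph{Proc. Amer. Math. Soc.} 1 (1950), 449--463.

\bibitem{ACDM19} V.~Arvind, A.~Chatterjee, R.~Datta and
  P.~Mukhopadhyay. Efficient black-box identity testing for free group
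  algebras. In \emph{APPROX/RANDOM}, 2019.

\bibitem{AJMR16} V.~Arvind, P.~S. Joglekar, P.~Mukhopadhyay and
  S.~Raja. Identity testing for $+$-regular noncommutative arithmetic
  circuits. arXiv preprint, November 2016.

\bibitem{AMR16} V.~Arvind, P.~Mukhopadhyay and S.~Raja. Randomized
  polynomial time identity testing for noncommutative circuits.
  arXiv:1606.00596, 2016.

\bibitem{BGR18} O.~Broche, J.~Z. Gon\c{c}alves and \'A.~del
  R\'{\i}o. Group algebras whose units satisfy a Laurent polynomial
  identity. \emph{Arch. Math.} 111 (2018), 353--367.

\bibitem{GJV94} A.~Giambruno, E.~Jespers and A.~Valenti. Group
  identities on units of rings. \emph{Arch. Math.} 63 (1994),
  291--296.

\bibitem{GSV97} A.~Giambruno, S.~K. Sehgal and A.~Valenti. Group
  algebras whose units satisfy a group identity. \emph{Proc. Amer.
    Math. Soc.} 125 (1997), 629--634.

\bibitem{GM91} J.~Z. Gon\c{c}alves and A.~Mandel. Semigroup identities
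  on units of group algebras. \emph{Arch. Math.} 57 (1991), 539--545.

\bibitem{IP64} I.~M. Isaacs and D.~S. Passman. Groups with
  representations of bounded degree. \emph{Canad. J. Math.} 16 (1964),
  299--309.

\bibitem{Liu99} C.-H. Liu. Group algebras with units satisfying a
  group identity. \emph{Proc. Amer. Math. Soc.} 127 (1999), 327--336.

\bibitem{Pas77} D.~S. Passman. \emph{The Algebraic Structure of Group
    Rings}. Wiley-Interscience, 1977.

\bibitem{RBA21} M.~Ramezan-Nassab, M.~H. Bien and M.~Akbari-Sehat.
  Algebras whose units satisfy a $*$-Laurent polynomial identity.
  \emph{Arch. Math.}, 2021.

\bibitem{Rob96} D.~J.~S. Robinson. \emph{A Course in the Theory of
    Groups}, second edition. Springer, 1996.

\end{thebibliography}

\end{document}
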